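\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\dom}{\mathrm{dom}}
\newcommand{\edim}{\mbox{\rm e-dim}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\GGamma}{\bar\Gamma}
\newcommand{\IR}{\mathbb R}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IT}{\mathbb T}
\newcommand{\IC}{\mathbb C}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IN}{\mathbb N}
\newcommand{\e}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Dimension types of graphoids]{Dimension types of graphoids of rational vector-functions of $n$ variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

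\begin{document}

\begin{abstract}
The graphoid $\GGamma(\F)$ of a countable family $\F\subset\IR(x_1,\dots,x_n)$ is the closure of the graph of $\F$ in the product of projective lines $\bar\IR^n\times\bar\IR^\F$; for arbitrary families it is defined by passing to a limit. Banakh and Potyatynyk proved that $\dim\GGamma(\F)=2$ for $n=2$. We prove that $\dim\GGamma(\F)=n$ for all $n$ and all $\F$, and we determine all functions $G\mapsto\dim_G\GGamma(\F)$ that occur as cohomological dimension functions of graphoids. We also show that a metrizable compact space is homeomorphic to a nowhere dense subset of a graphoid if and only if its dimension is less than $n$, and that a CW-complex is an absolute extensor for some graphoid if and only if its reduced homology modulo $2$ vanishes in degrees less than $n$.
\end{abstract}
\maketitle

\section{Introduction}

Let $\bar\IR=\IR\cup\{\infty\}$ be the real projective line. A rational function $f\in\IR(x_1,\dots,x_n)$, written as an irreducible fraction $P/Q$, is a continuous $\bar\IR$-valued function on the open dense subset
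$$\dom(f)=\IR^n\setminus\big(P^{-1}(0)\cap Q^{-1}(0)\big)$$
of the torus $\bar\IR^n$. A countable family $\F$ of rational functions is therefore a continuous vector-function on the dense $G_\delta$-set $\dom(\F)=\bigcap_{f\in\F}\dom(f)$. The closure $\GGamma(\F)$ of its graph
$$\Gamma(\F)=\big\{\big(x,(f(x))_{f\in\F}\big):x\in\dom(\F)\big\}$$
in $\bar\IR^n\times\bar\IR^\F$ is called the {\em graphoid} of $\F$. For an arbitrary family $\F$, the graphoid $\GGamma(\F)$ consists of the points of $\bar\IR^n\times\bar\IR^\F$ that project into $\GGamma(\E)$ for every finite $\E\subset\F$. The two definitions agree for countable families.

These spaces were introduced by Banakh and Potyatynyk \cite{BP}, who posed the following problem.

\begin{problem}[{\cite[Problem 1.1]{BP}}]\label{prob}
Describe the topological and dimension properties of the graphoids of families $\F\subset\IR(x_1,\dots,x_n)$. In particular, is $\dim\GGamma(\F)$ always equal to $n$?
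\end{problem}

For $n=1$ every graphoid is a circle, so we assume throughout that $n\ge2$. The main theorem of \cite{BP} says that $\dim\GGamma(\F)=2$ if $n=2$. It is also shown there, for $n=2$, that $\dim_G\GGamma(\F)=1$ for all non-trivial $2$-divisible groups $G$ provided $\F$ contains the functions $\frac{x_1-a}{x_2-b}$ for a dense set of pairs $(a,b)$. Here $\dim_G$ is the cohomological dimension with coefficients in an abelian group $G$. The value of $\dim_G\GGamma(\F)$ for groups that are not $2$-divisible was left open \cite[Problem 8.1]{BP}. In \cite{BKKMP} these results were applied to spaces of real places of the fields $K(x,y)$. We know of no published result on the dimension of graphoids for $n\ge3$.

Our first theorem answers the question in Problem~\ref{prob}, as well as Problem 8.1 of \cite{BP}.

\begin{theorem}\label{main1}
For every family $\F\subset\IR(x_1,\dots,x_n)$ we have $\dim\GGamma(\F)=n$. Moreover, for a closed set $Z\subset\GGamma(\F)$ and an abelian group $G\ne2G$ the following conditions are equivalent:
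\begin{enumerate}
\item $\dim Z=n$;
\item $\dim_GZ=n$;
\item $Z$ has non-empty interior in $\GGamma(\F)$.
\end{enumerate}
\end{theorem}

Together with \cite[Corollary 4.2]{BKKMP}, this confirms Conjecture 1.2 of \cite{BKKMP}: for a subfield $K\subset\IR$ the space of real places of $K(x_1,\dots,x_n)$ has dimension at least $n$, with equality if $K$ is totally Archimedean.

The equivalence of (1) and (3) is a familiar property of $\IR^n$. In codimension one, however, graphoids are much richer than $\IR^n$. Every $(n-1)$-dimensional compact subset of $\IR^n$ has the same cohomological dimension for all non-trivial coefficient groups \cite[1.10]{Dra}, whereas for graphoids we have the following.

\begin{theorem}\label{main2}
There is a countable family $\F_0\subset\IR(x_1,\dots,x_n)$ whose graphoid contains a topological copy of every metrizable compact space of dimension $\le n-1$. Consequently, a metrizable compact space $Z$ is homeomorphic to a nowhere dense subset of the graphoid of some family in $\IR(x_1,\dots,x_n)$ if and only if $\dim Z\le n-1$.
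\end{theorem}

The principal result of the paper is a complete solution of Problem~\ref{prob} for cohomological dimensions.

\begin{theorem}\label{main3}
Let $d$ assign an integer to each non-trivial abelian group. The following conditions are equivalent:
\begin{enumerate}
\item there is a family $\F\subset\IR(x_1,\dots,x_n)$ with $\dim_G\GGamma(\F)=d(G)$ for all $G$;
\item there is a countable family with this property;
\item either $d$ is identically equal to $n$, or there are a set of primes $S$ containing $2$ and a metrizable compact space $Z$ with $1\le\dim Z\le n-1$ such that
$$d(G)=\begin{cases}
n&\mbox{if $G\ne pG$ for some $p\in S$,}\\
\dim_GZ&\mbox{if $G$ is uniquely $p$-divisible for all $p\in S$,}\\
n-1&\mbox{otherwise.}
\end{cases}$$
\end{enumerate}
\end{theorem}

For example, the rational dimension of a graphoid can be any number from $1$ to $n$. It can be equal to $n-1$ while the dimensions modulo all odd primes are equal to $1$. On the other hand, if it is equal to $n$, then so are all other cohomological dimensions.

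We write $\edim(X)\le L$, and call $L$ an {\em absolute extensor} for $X$, if every map from a closed subset of $X$ to $L$ extends over $X$. Lemma 7.1 of \cite{BP} provides graphoids in two variables for which every connected complex with $2$-divisible fundamental group is an absolute extensor. Our last theorem gives the exact condition for every $n$, with no assumption on the fundamental group.

\begin{theorem}\label{main4}
For a non-empty CW-complex $L$ the following conditions are equivalent:
\begin{enumerate}
\item $\edim(\GGamma(\F))\le L$ for some family $\F\subset\IR(x_1,\dots,x_n)$;
\item $\edim(\GGamma(\F))\le L$ for $\F=\IR(x_1,\dots,x_n)$;
\item $\tilde H_i(L;\IZ_2)=0$ for all $i<n$.
\end{enumerate}
Moreover, for every metrizable compact space $Z$ with $\dim Z\le n-1$ there is a countable family $\F\subset\IR(x_1,\dots,x_n)$ such that a CW-complex $L$ is an absolute extensor for $\GGamma(\F)$ if and only if it is an absolute extensor for $Z$ and satisfies {\rm(3)}.
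\end{theorem}

Theorems~\ref{main1}--\ref{main4} are proved in Sections~\ref{s:t1}--\ref{s:t4}. All restrictions on graphoids come from Theorem~\ref{top}, which describes their cohomology in degree $n$. As in \cite{BP}, the source of the lower bound is a degree modulo $2$. We obtain it from resolution of singularities; it is a form of the fundamental class of Borel and Haefliger \cite{BH}. The examples come from the explicit family $\F_0$ and from Theorem~\ref{constr}, which carries out Pontryagin's construction (see \cite[1.9]{Dra}) by means of rational functions, leaving a prescribed closed set untouched.

\section{Preliminaries}

\subsection{Notation and terminology}
Maps are continuous, compact spaces are Hausdorff, and a {\em compactum} is a metrizable compact space. We put $\IZ_p=\IZ/p\IZ$ and $\IT=\{z\in\IC:|z|=1\}$. A {\em ball} is an open Euclidean ball in $\IR^n$, and a {\em family} is a subset of $\IR(x_1,\dots,x_n)$. Listing a function of a family several times only repeats a coordinate and does not affect the graphoid.

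We use \v Cech cohomology $H^*$ and cohomology with compact supports $H^*_c$, with integer coefficients unless others are indicated; see \cite{Bre}. For compact $A$, the group $H^1(A)$ is the group of homotopy classes of maps $A\to\IT$. For a locally compact space $U$ and a closed set $N\subset U$ there are exact sequences, natural with respect to proper maps,
\begin{gather*}
\cdots\to H^{k-1}_c(N;G)\overset{\delta}\to H^k_c(U\setminus N;G)\to H^k_c(U;G)\to H^k_c(N;G)\to\cdots,\\
0\to H^k_c(U)\otimes G\to H^k_c(U;G)\to\Tor(H^{k+1}_c(U),G)\to0.
\end{gather*}
The second one is the {\em universal coefficient formula}. We also use two forms of {\em continuity}. First, $H^k_c(U;G)$ is the direct limit of the groups $H^k_c(U';G)$, where $U'$ runs over any upward directed open cover of $U$. Second, if $X$ is the limit of an inverse spectrum of compact spaces $X_\alpha$ and $O$ is open in $X_\alpha$, then $H^k_c$ of the preimage of $O$ in $X$ is the direct limit of the groups $H^k_c$ of its preimages in the spaces $X_\beta$, $\beta\ge\alpha$.

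\subsection{Cohomological and extension dimensions}
References for this subsection are \cite{Dra}, and \cite{Kuz}, \cite{Dy} for non-metrizable spaces. For a compact space $X$, a non-trivial abelian group $G$ and $k\ge1$, the inequality $\dim_GX\le k$ is equivalent to each of the following conditions:
\begin{itemize}
\item $H^{k+1}_c(U;G)=0$ for all open $U\subset X$;
\item $H^j_c(U;G)=0$ for all $j>k$ and all open $U\subset X$;
\item $H^k(X;G)\to H^k(A;G)$ is surjective for all closed $A\subset X$;
\item $\edim(X)\le K(G,k)$.
\end{itemize}
We have $\dim_GX\le\dim X$, and $\dim_GX=0$ only if $\dim X=0$. By the Alexandroff Theorem, $\dim_\IZ X=\dim X$ if $\dim X$ is finite.

The {\em Bockstein groups} are $\IQ$ and the three groups $\IZ_p$, $\IZ_{p^\infty}$, $\IZ_{(p)}$ attached to each prime $p$. A function $\alpha$ on the set of these groups is a {\em Bockstein function} if for every prime $p$
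\begin{gather*}
\alpha(\IZ_{p^\infty})\le\alpha(\IZ_p)\le\alpha(\IZ_{p^\infty})+1,\qquad
\alpha(\IZ_{p^\infty})\le\max\{\alpha(\IQ),\alpha(\IZ_{(p)})-1\},\\
\max\{\alpha(\IQ),\alpha(\IZ_p)\}\le\alpha(\IZ_{(p)})\le\max\{\alpha(\IQ),\alpha(\IZ_{p^\infty})+1\}.
\end{gather*}

\begin{theorem}[Bockstein; see {\cite[\S2]{Dra}, \cite[\S6]{Dy}}]\label{Bock}
For every compact space $X$ the function $H\mapsto\dim_HX$ is a Bockstein function. For every non-trivial abelian group $G$ there is a set $\sigma(G)$ of Bockstein groups such that $\dim_GX=\sup_{H\in\sigma(G)}\dim_HX$ for all compact $X$. If $G$ is uniquely $p$-divisible, then $\sigma(G)$ contains none of the groups attached to $p$.
\end{theorem}

\begin{theorem}[Dranishnikov {\cite{Dra88}, \cite[\S5]{Dra}}]\label{real}
For every bounded Bockstein function $\alpha$ with positive integer values there is a compactum $Z$ such that $\dim Z=\max\alpha$ and $\dim_HZ=\alpha(H)$ for all Bockstein groups $H$.
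\end{theorem}

\begin{theorem}[Dranishnikov {\cite{Dra91}}; see {\cite[\S3]{Dy}}]\label{Dran}
If a CW-complex $L$ is an absolute extensor for a compact space $X$, then $\dim_{H_i(L)}X\le i$ for every $i\ge1$ with $H_i(L)\ne0$.
\end{theorem}

A map from a closed subset $A$ of a compact space $X$ to a CW-complex extends over a neighborhood of $A$. It extends over $X$ as soon as it is homotopic to a map that does. If $\dim X\le n$, then every $(n-1)$-connected CW-complex is an absolute extensor for $X$.

\begin{lemma}\label{l:sum}
Let $Z$ be a closed subset of a compact space $X$. A CW-complex $L$ is an absolute extensor for $X$ if and only if it is an absolute extensor for $Z$ and for all compact sets $C\subset X\setminus Z$.
\end{lemma}

\begin{proof}
The ``only if'' part is clear. Conversely, a map $A\to L$ on a closed set $A$ extends first over $A\cup Z$, then over a closed neighborhood $N$ of $A\cup Z$, and finally over the compact set $X\setminus\mathrm{int}\,N$, which misses $Z$.
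\end{proof}

\subsection{Graphoids as limits of inverse spectra}\label{ss:lim}
The graphoid $\GGamma(\F)$ is the limit of the inverse spectrum of the graphoids $\GGamma(\E)$ of finite subfamilies $\E\subset\F$, and the limit projections $\pr_\E:\GGamma(\F)\to\GGamma(\E)$ are surjective \cite[\S4]{BP}. By $\pi_\F:\GGamma(\F)\to\bar\IR^n$ we denote the projection onto the torus. It is surjective, and it is a homeomorphism over every open subset of $\dom(\F)$. If $\F$ is countable, then $\GGamma(\F)$ is a compactum in which the graph of $\F$ over any dense subset of $\dom(\F)$ is dense.

For a finite family $\E$, the graphoid $\GGamma(\E)$ is a compact semialgebraic set, and $\Gamma(\E)=\pi_\E^{-1}(\dom(\E))$ is an open dense semialgebraic subset of dimension $n$. Hence, by \cite[2.8.13]{BCR} and the triangulation theorem,
\begin{equation}\label{eq:front}
\dim\GGamma(\E)=n\quad\mbox{and}\quad\dim\big(\GGamma(\E)\setminus\Gamma(\E)\big)\le n-1.
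\end{equation}

\section{The top cohomology of a graphoid}

In this section $\F$ is an arbitrary family and $X=\GGamma(\F)$. For a ball $B$ put $\tilde B=\pi_\F^{-1}(B)$, and let $e_B\in H^n_c(\tilde B)$ be the pull-back of the generator of $H^n_c(B)\cong\IZ$ given by the orientation of $\IR^n$. By naturality, for balls $B'\subset B$ the homomorphism $H^n_c(\tilde B')\to H^n_c(\tilde B)$ sends $e_{B'}$ to $e_B$.

\begin{theorem}\label{top}
The graphoid $X$ has the following properties.
\begin{enumerate}
\item $\dim X\le n$.
\item Every non-empty open subset of $X$ contains $\tilde B$ for some ball $B$.
\item For every ball $B$ the group $H^n_c(\tilde B)$ is generated by $e_B$, and it is isomorphic to $\IZ/m(B)\IZ$ for an even number $m(B)\ge0$.
\item For every open $U\subset X$ the group $H^n_c(U)$ is generated by the images of the classes $e_B$ with $\tilde B\subset U$.
\end{enumerate}
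\end{theorem}

\begin{proof}
(1) This follows from (\ref{eq:front}), since limits of inverse spectra of compact spaces preserve the inequality $\dim\le n$; see \cite[Corollary 5.4]{BP}.

(2) A non-empty open set contains $\pr_\E^{-1}(O)$ for some finite $\E\subset\F$ and some non-empty open $O\subset\GGamma(\E)$. The set $\pi_\E(O\cap\Gamma(\E))$ is non-empty and open in $\IR^n$, and any ball in it will do.

(3) By continuity, it suffices to prove for each finite $\E\subset\F$ that
$$\pi_\E^*:H^n_c(B;G)\to H^n_c(\pi_\E^{-1}(B);G)$$
is surjective for $G=\IZ$ and injective for $G=\IZ_2$. Indeed, the group $H^n_c(\tilde B)$ will then be generated by $e_B$, and $H^n_c(\tilde B)\otimes\IZ_2=H^n_c(\tilde B;\IZ_2)$ will be non-zero.

Identify $W=B\cap\dom(\E)$ with its preimage in $\GGamma(\E)$. By (\ref{eq:front}), $H^n_c(\pi_\E^{-1}(B)\setminus W)=0$, so $H^n_c(W)\to H^n_c(\pi_\E^{-1}(B))$ is surjective. This homomorphism is the composition of $H^n_c(W)\to H^n_c(B)$ with $\pi_\E^*$. Thus $\pi_\E^*$ is surjective.

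By Hironaka's theorem \cite{Hir}, there are a smooth projective variety $V$ over $\IR$ and a birational morphism $\nu:V\to(\mathbb P^1)^n$ such that $f\circ\nu$ is a morphism $V\to\mathbb P^1$ for every $f\in\E$. The set $M=V(\IR)$ is a compact $n$-manifold in which the real points of any proper subvariety are nowhere dense. Therefore $(\nu,(f\circ\nu)_{f\in\E})$ maps $M$ into $\GGamma(\E)$. So the map $\nu:M\to\bar\IR^n$ factors through $\pi_\E$. Being birational, it is a homeomorphism over some ball $B'\subset B$. The generator of $H^n_c(B;\IZ_2)$ comes from $H^n_c(B';\IZ_2)$, and
$$H^n_c(\nu^{-1}(B');\IZ_2)\to H^n_c(\nu^{-1}(B);\IZ_2)$$
is injective by Poincar\'e duality in the manifold $\nu^{-1}(B)\subset M$. Hence $\nu^*$ is injective on $H^n_c(B;\IZ_2)$, and so is $\pi^*_\E$.

(4) By the two forms of continuity, each element of $H^n_c(U)$ comes from $H^n_c(O)$, where $O$ is open in $\GGamma(\E)$ for some finite $\E\subset\F$ and $\pr_\E^{-1}(O)\subset U$. By (\ref{eq:front}), it comes from $H^n_c(W)$, where $W=O\cap\Gamma(\E)$. We may identify $W$ with an open subset of $\IR^n$. Then $H^n_c(W)$ is generated by the classes of the balls $B\subset W$. For such a ball we have $\tilde B\subset U$, and its class is sent to the image of $e_B$.
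\end{proof}

Let $S(\F)$ be the set of primes that divide $m(B)$ for at least one ball $B$. It contains $2$.

\begin{corollary}\label{c:top}
Let $G$ be a non-trivial abelian group.
\begin{enumerate}
\item If $m(B)=0$ for some ball $B$, then $\dim_GX=n$.
\item If $m(B)>0$ for all balls $B$, then $\dim_GX=n$ if and only if $G\ne pG$ for some $p\in S(\F)$.
\item If $G$ has an element of order $p\in S(\F)$, then $\dim_GX\ge n-1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Since $\dim X\le n$, we have $H^n_c(U;G)=H^n_c(U)\otimes G$ for all open $U\subset X$. By Theorem~\ref{top}(3,4), all these groups vanish if and only if $G=m(B)G$ for every ball $B$. This gives (1) and (2). In (3) we may assume, by (1), that $p$ divides some $m(B)>0$. Then $H^{n-1}_c(\tilde B;G)$ maps onto $\Tor(\IZ/m(B)\IZ,G)\ne0$.
\end{proof}

\begin{remark}
Suppose that $\F$ contains $\frac{x_1-a}{x_2-b}$ for a dense set of pairs $(a,b)$. Every ball $B$ meets one of the corresponding subspaces $\{x_1=a,\ x_2=b\}$. The preimage of $B$ in the graphoid of $\frac{x_1-a}{x_2-b}$ is the blow-up of $B$ along this subspace. It is a connected non-orientable manifold, so $2e_B=0$ and $m(B)=2$. Thus $\dim_GX\le n-1$ for all $2$-divisible $G$. For $n=2$ this recovers \cite[Theorem 1.3]{BP}.
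\end{remark}

\section{Modifying a graphoid outside a closed set}\label{s:mod}

For a compact space $Y$, a map $\varphi:Y\to\IC$ and $m\in\IN$ put
$$Y[\varphi,m]=\{(y,\omega)\in Y\times\IT:\varphi(y)^m=|\varphi(y)|^m\omega\}.$$
The projection $q:Y[\varphi,m]\to Y$ is a homeomorphism over $Y\setminus\varphi^{-1}(0)$, and the preimage of $\varphi^{-1}(0)$ is $\varphi^{-1}(0)\times\IT$.

\begin{lemma}\label{l:inj}
If a prime $p$ divides $m$, then $q^*:H^k_c(U;\IZ_p)\to H^k_c(q^{-1}(U);\IZ_p)$ is injective for every open $U\subset Y$ and every $k$.
\end{lemma}

\begin{proof}
All coefficients are $\IZ_p$. Put $N=U\cap\varphi^{-1}(0)$ and $W=U\setminus N$. Let $\delta:H^{k-1}_c(N)\to H^k_c(W)$ be the connecting homomorphism for $U$. Let
$$\delta_m,\delta_1:H^{k-1}_c(N\times\IT)\to H^k_c(W)$$
be the connecting homomorphisms for the preimages of $U$ in $Y[\varphi,m]$ and $Y[\varphi,1]$. The map $Y[\varphi,1]\to Y[\varphi,m]$, $(y,\omega)\mapsto(y,\omega^m)$, is the identity over $W$. If $\mu$ is its restriction to $N\times\IT$, then naturality gives $\delta_m=\delta_1\mu^*$ and $\delta=\delta_mq^*$. In the K\"unneth decomposition
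$$H^{k-1}_c(N\times\IT)=q^*H^{k-1}_c(N)\oplus\big(H^{k-2}_c(N)\otimes H^1(\IT)\big)$$
the homomorphism $\mu^*$ multiplies the second summand by $m$, and so annihilates it. Hence $\delta_m$ and $\delta$ have the same image.

Now let $a\in H^k_c(U)$ and $q^*a=0$. Since $H^k_c(N)\to H^k_c(N\times\IT)$ is injective, $a$ restricts to zero on $N$ and thus comes from some $b\in H^k_c(W)$. The image of $b$ in $H^k_c(q^{-1}(U))$ is zero. So $b$ lies in the image of $\delta_m$, hence in that of $\delta$, and $a=0$.
\end{proof}

For even $m$ this modification can be produced by rational functions. Given a family $\F$, let $\A(\F)$ be the unital complex algebra of continuous functions on $\GGamma(\F)$ generated by $\frac1{1+f^2}$ and $\frac f{1+f^2}$, where $f$ runs over all coordinate projections $\GGamma(\F)\to\bar\IR$. The generators are real and separate points, so $\A(\F)$ is dense in $C(\GGamma(\F),\IC)$ by the Stone--Weierstrass Theorem.

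Each $\varphi\in\A(\F)$ factors through $\GGamma(\E)$ for some finite $\E\subset\F$. On a dense subset of $\Gamma(\E)$ it is equal to $u+iv$, where $u,v\in\IR(x_1,\dots,x_n)$. If $\varphi\ne0$ and $m$ is even, then $u^2+v^2\ne0$, and the formula
\begin{equation}\label{eq:fg}
f_1+if_2=\frac{(u+iv)^m}{(u^2+v^2)^{m/2}}
\end{equation}
defines real rational functions $f_1,f_2$. On the graphoid of any family containing $\F\cup\{f_1,f_2\}$, the coordinates $f_1,f_2$ form a map $\omega=f_1+if_2$ with
\begin{equation}\label{eq:omega}
|\omega|=1\quad\mbox{and}\quad\varphi^m=|\varphi|^m\omega.
\end{equation}
Indeed, these relations hold on a dense subset of $\GGamma(\E\cup\{f_1,f_2\})$.

\begin{lemma}\label{l:step}
Let $\F$ be countable, $Y=\GGamma(\F)$, and let $m\in\IN$ be even. For every map $\psi:Y\to\IC$ and every $\e>0$ there are a map $\varphi:Y\to\IC$ with $|\varphi-\psi|<\e$ and rational functions $f_1,f_2$ such that $\GGamma(\F\cup\{f_1,f_2\})$ is homeomorphic over $Y$ to $Y[\varphi,m]$.
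\end{lemma}

\begin{proof}
Choose $\varphi_0\in\A(\F)$ with $|\varphi_0-\psi|<\e/2$. As $O$ runs over a countable base of $Y$, the boundaries of the compact sets $\varphi_0(\bar O)\subset\IC$ form a countable collection of nowhere dense sets. By the Baire Theorem there is $c\in\IC$ outside all of them with $|c|<\e/2$. The function $\varphi=\varphi_0-c$ has the following property:
\begin{itemize}
\item[$(*)$] if $\varphi(y)=0$, then $\varphi$ maps every neighborhood of $y$ onto a neighborhood of $0$.
\end{itemize}
In particular $\varphi\ne0$, and we can define $f_1,f_2$ by (\ref{eq:fg}). By (\ref{eq:omega}), the graphoid $Y'=\GGamma(\F\cup\{f_1,f_2\})$ is a closed subset of $Y[\varphi,m]$. It projects onto $Y$, so it contains all points of $Y[\varphi,m]$ over $Y\setminus\varphi^{-1}(0)$. Let $\varphi(y)=0$ and $\omega\in\IT$. By $(*)$, there are points $y'$ arbitrarily close to $y$ with $\varphi(y')\ne0$ and $(\varphi(y')/|\varphi(y')|)^m=\omega$. Hence $(y,\omega)\in Y'$, and $Y'=Y[\varphi,m]$.
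\end{proof}

\begin{theorem}\label{constr}
Let $\F_0$ be a countable family such that $\dom(\F_0)$ contains a ball, let $Z$ be a closed subset of $\GGamma(\F_0)$, and let $(m_k)_{k\ge1}$ be a sequence of positive even numbers. There is a countable family $\F\supset\F_0$ whose graphoid $X$ has the following properties.
\begin{enumerate}
\item The projection $X\to\GGamma(\F_0)$ is a homeomorphism over $Z$, so that $Z$ can be regarded as a subset of $X$.
\item For every compact $A\subset X\setminus Z$ and every map $g:A\to\IT$ there is $k$ such that $g^{m_k}$ extends to a map $X\to\IT$.
\item If a prime $p$ divides all but finitely many $m_k$, then $\dim_{\IZ_p}X=n$.
\end{enumerate}
\end{theorem}

\begin{proof}
We construct families $\F_0\subset\F_1\subset\cdots$ whose graphoids $X_k$ project homeomorphically over $Z$. We regard $Z$ as a subset of each $X_k$, and functions on $X_j$ as functions on $X_k$ for $k\ge j$. As soon as $X_j$ is defined, we choose a countable dense set $\Psi_j$ in the space of maps $X_j\to\IC$ without zeros on $Z$. Using a partition of $\IN$ into infinitely many infinite sets, we arrange that at each step $k\ge1$ one function $\psi\in\bigcup_{j<k}\Psi_j$ is treated, and that each function in each $\Psi_j$ is treated at some step.

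At step $k$ apply Lemma~\ref{l:step} to $\F_{k-1}$, $m_k$ and $\psi$, with a positive $\e\le1/3$ such that $|\psi|\ge\e$ on $Z$. We obtain a map $\varphi_k:X_{k-1}\to\IC$ with $|\varphi_k-\psi|<1/3$ and without zeros on $Z$. We also obtain a family $\F_k$, containing at most two new functions, with $X_k=X_{k-1}[\varphi_k,m_k]$. Put $\F=\bigcup_k\F_k$. Then $X$ is the limit of the spaces $X_k$, and (1) holds.

(2) Extend $g$ to a map $\bar g:X\to\IC$ equal to $1$ on $Z$. Functions that factor through one of the spaces $X_j$ are dense in $C(X,\IC)$. So for some $j$ the set of maps $\psi:X_j\to\IC$ with $|\psi-\bar g|<1/3$ is non-empty. This set is open and its elements have no zeros on $Z$. Hence it contains some $\psi\in\Psi_j$. If $\psi$ is treated at step $k$, then $|\varphi_k-g|<2/3$ on $A$, so $g$ is homotopic to $\varphi_k/|\varphi_k|$ on $A$. Thus $g^{m_k}$ is homotopic to the restriction of the map $X\to X_{k-1}[\varphi_k,m_k]\to\IT$, and therefore extends over $X$.

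(3) Choose $j$ such that $p$ divides $m_k$ for all $k>j$. Since $\F_j\setminus\F_0$ is finite, $\dom(\F_j)$ contains a ball $B$. Its preimage in $X_j$ is homeomorphic to $B$. By Lemma~\ref{l:inj} and continuity, the group $H^n_c(B;\IZ_p)=\IZ_p$ injects into $H^n_c(\pi_\F^{-1}(B);\IZ_p)$.
\end{proof}

\section{Extension dimension of spaces with the squaring property}

Let us say that a compact space $C$ has the {\em squaring property} if for every closed $A\subset C$ and every map $g:A\to\IT$ the map $g^2$ extends to a map $C\to\IT$.

\begin{theorem}\label{square}
Let $C$ be a compact space with the squaring property and with $\dim C\le n$. If $L$ is a non-empty CW-complex with $\tilde H_i(L;\IZ_2)=0$ for all $i<n$, then $\edim(C)\le L$.
\end{theorem}

We shall kill the homotopy groups of $L$ by attaching cones over mapping telescopes, and then remove the cones. The telescopes are analogues modulo $2$ of the gropes used in dimension theory \cite{DR} and in the description of the plus-construction in \cite{BC}. The removal of cones is a standard device of extension theory.

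\begin{proof}
For $j\ge1$ regard $S^j$ as the unit sphere of $\IC\times\IR^{j-1}$ with base point $(1,0)$. Consider the map $s:S^j\to S^j$ of degree $2$ given by $s(z,v)=(z^2/|z|,v)$ for $z\ne0$ and $s(0,v)=(0,v)$. For a finite wedge $W$ of $j$-spheres let $s_W:W\to W$ be equal to $s$ on each sphere.

\begin{claim}\label{cl:1}
For every closed $A\subset C$ and every map $g:A\to W$ the map $s_W\circ g$ extends over $C$.
\end{claim}

\begin{proof}
First let $W=S^j$ and $g=(g_1,g_2)$, where $g_1:A\to\IC$ and $g_2:A\to\IR^{j-1}$. On the set $g_2^{-1}(0)$ the map $g_1$ takes values in $\IT$. Extend $g_1^2$ from this set to a map $\omega:C\to\IT$, and extend $g_2$ to $\bar g_2:C\to\IR^{j-1}$. The map $h=(\omega,\bar g_2)$ has no zeros. Neither has the linear homotopy between $s\circ g$ and $h|A$, since its second component is $g_2$ and it is stationary on $g_2^{-1}(0)$. So $s\circ g$ is homotopic to the restriction of $h/\|h\|$, and hence extends.

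Now let $W=W'\vee W''$, where the claim holds for $W'$ and $W''$. Take a map $u:W\to\IR$ that vanishes at the base point, is positive on the rest of $W'$ and is negative on the rest of $W''$. Extend $u\circ g$ to $\bar u:C\to\IR$, and extend $g$ by sending $\bar u^{-1}(0)$ to the base point. Then $s_W\circ g$ extends over $\{\bar u\ge0\}$ with values in $W'$, and over $\{\bar u\le0\}$ with values in $W''$. The two extensions agree on $\bar u^{-1}(0)$.
\end{proof}

\begin{claim}\label{cl:2}
Let $j\ge1$ and let $M$ be a $(j-1)$-connected CW-complex with $H_j(M;\IZ_2)=0$. Every based map $S^j\to M$ extends to a map $K\to M$, where $K\supset S^j$ is a $(j-1)$-connected CW-complex such that $\tilde H_*(K;\IZ_2)=0$ and $\edim(C)\le K$.
\end{claim}

\begin{proof}
The quotient of $\pi_j(M)$ by the subgroup generated by squares is abelian, and by the Hurewicz Theorem it is isomorphic to $H_j(M;\IZ_2)=0$. Thus every element of $\pi_j(M)$ is a product of squares. Consequently, every based map $b:W\to M$ of a finite wedge of $j$-spheres is homotopic to a composition $b'\circ s_{W'}\circ c$. Here $W'$ is another finite wedge of $j$-spheres, $c:W\to W'$ is a pinch map, and $b':W'\to M$ is based.

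Starting with the given map $b_0$ of $W_0=S^j$, we get finite wedges $W_r$, maps $a_r=s_{W_{r+1}}\circ c_r:W_r\to W_{r+1}$ and maps $b_r:W_r\to M$ with $b_r\simeq b_{r+1}\circ a_r$. These define an extension of $b_0$ over the mapping telescope $K$ of the maps $a_r$. The complex $K$ is $(j-1)$-connected. It is acyclic modulo $2$, because each $a_r$ is zero on reduced homology modulo $2$. A map from a closed set $A\subset C$ to $K$ is homotopic to a map $g:A\to W_r$ for some $r$, and hence to $a_r\circ g$. The latter extends over $C$ by Claim~\ref{cl:1}.
\end{proof}

\begin{claim}\label{cl:3}
Let $M'$ be obtained from a CW-complex $M$ by attaching cones along cellular maps $K_\lambda\to M$, where $\edim(C)\le K_\lambda$ for all $\lambda$. If $\edim(C)\le M'$, then $\edim(C)\le M$.
\end{claim}

\begin{proof}
Let $t\in[0,1]$ be the cone parameter, equal to $0$ on $M$ and to $1$ at the vertices. Given a map $g:A\to M$ on a closed set $A\subset C$, extend it to $\bar g:C\to M'$. Let $D_\lambda$ be the preimage of the part $\{t\ge\frac12\}$ of the cone over $K_\lambda$. These sets are closed, pairwise disjoint and disjoint from $A$, and only finitely many of them are non-empty. On each $D_\lambda$ replace $\bar g$ by a map $D_\lambda\to K_\lambda\times\{\frac12\}$ that agrees with $\bar g$ on the preimage of $K_\lambda\times\{\frac12\}$. We obtain an extension of $g$ with values in the part $\{t\le\frac12\}$ of $M'$, which retracts onto $M$.
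\end{proof}

Put $L_1=L$; this complex is connected. Suppose that $1\le j<n$ and that $L_j$ is $(j-1)$-connected and has the same homology modulo $2$ as $L$. For each element of $\pi_j(L_j)$ take a map $K\to L_j$ provided by Claim~\ref{cl:2}, make it cellular, and attach a cone along it. The resulting complex $L_{j+1}$ has the same homology modulo $2$ as $L$. The pair $(L_{j+1},L_j)$ is $j$-connected and $\pi_j(L_j)\to\pi_j(L_{j+1})$ is trivial, so $L_{j+1}$ is $j$-connected. Finally, $L_n$ is $(n-1)$-connected, whence $\edim(C)\le L_n$. Applying Claim~\ref{cl:3} $n-1$ times gives $\edim(C)\le L$.
\end{proof}

\section{Proof of Theorem~\ref{main1}}\label{s:t1}

Let $X=\GGamma(\F)$. By Theorem~\ref{top}(1), $\dim X\le n$. So it suffices to prove the equivalence of the three conditions and to apply it to $Z=X$.

$(3)\Rightarrow(2)$ By Theorem~\ref{top}(2), $Z$ contains $\tilde B$ for some ball $B$. Since $m(B)$ is even, $H^n_c(\tilde B;G)=G/m(B)G\ne0$.

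$(2)\Rightarrow(1)$ This follows from $\dim_GZ\le\dim Z\le n$.

$(1)\Rightarrow(3)$ Suppose that $Z$ is nowhere dense, and let $U\subset X$ be open. The restriction $H^n_c(U)\to H^n_c(U\cap Z)$ is surjective because $H^{n+1}_c(U\setminus Z)=0$. Let $B$ be a ball with $\tilde B\subset U$. By Theorem~\ref{top}(2), there is a ball $B'$ with $\tilde B'\subset\tilde B\setminus Z$, and $B'\subset B$ as $\pi_\F$ is surjective. The image of $e_B$ in $H^n_c(U)$ equals that of $e_{B'}$, so it restricts to zero on $U\cap Z$. Now Theorem~\ref{top}(4) shows that $H^n_c(U\cap Z)=0$. Hence $\dim Z=\dim_\IZ Z\le n-1$. \qed

\section{Proof of Theorem~\ref{main2}}\label{s:t2}

The second assertion of the theorem follows from the first one and Theorem~\ref{main1}. The first one is the combination of Lemmas~\ref{l:univ} and \ref{l:emb} below.

In this section we denote the variables by $(x,t)\in\IR^{n-1}\times\IR$ and put $I=[0,1]^{n-1}$. Fix a sequence $(\psi_k)_{k\ge1}$ of non-zero polynomials in $x$ with $|\psi_k|\le1$ on $I$, such that the sets $U_k=\{x\in I:\psi_k(x)>0\}$ form a base of $I$ and each polynomial occurs in the sequence infinitely often. Suitable quadratic polynomials will do. Put $\psi_k^+=\max\{\psi_k,0\}$ and consider the compactum
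$$\Pi=\{(x,y)\in I\times[-1,1]^\IN:|y_k|=\psi_k^+(x)\mbox{ for all }k\}.$$
It is a partial product in the sense of Pasynkov. The next lemma is a version of his universality theorem \cite{Pas}; we include the short proof.

\begin{lemma}\label{l:univ}
Every compactum $Z$ with $\dim Z\le n-1$ embeds into $\Pi$.
\end{lemma}

\begin{proof}
By a theorem of Hurewicz (see \cite[\S45]{Kur}), there is a map $g:Z\to I$ whose fibers have dimension at most $0$. Let $z\ne z'$ be points with $g(z)=g(z')=x$. The fiber $g^{-1}(x)$ is covered by disjoint open sets $O\ni z$ and $O'\ni z'$ of $Z$. Choose $k$ with $x\in U_k$ and $g^{-1}(U_k)\subset O\cup O'$. The function equal to $\psi_k^+\circ g$ on $O$ and to $-\psi_k^+\circ g$ elsewhere is continuous and separates $z$ from $z'$.

The space of all such pairs $(z,z')$ is Lindel\"of, so countably many of these functions separate all of them. Since each polynomial occurs infinitely often, we may assign distinct indices $k$ to these functions and denote them by $y_k$, so that $|y_k|=\psi_k^+\circ g$. For the unused indices put $y_k=\psi_k^+\circ g$. Then $(g,(y_k)_{k\ge1}):Z\to\Pi$ is an embedding.
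\end{proof}

\begin{lemma}\label{l:emb}
There is a countable family $\F_0$ such that $\Pi$ embeds into $\GGamma(\F_0)$ and $\dom(\F_0)$ contains a ball.
\end{lemma}

\begin{proof}
We shall encode the sequence $y$ in a single number $t=\sum_kw_k(x)y_k$, and read off the sign of each $y_k$ by one step of Newton's method.

Put $w_0=\psi_0=1$. Suppose that non-zero polynomials $w_0,\dots,w_{k-1}$ in $x$ are defined, and consider the finite set of polynomials
$$T_k=\Big\{\sum_{j=1}^{k-1}s_jw_j\psi_j:s_j\in\{-1,0,1\}\Big\};$$
in particular, $T_1=\{0\}$. Choose a non-zero polynomial $\Delta_k$ in $x$ such that, on $I$, we have $0\le\Delta_k\le1$ and $\Delta_k\le|\tau-\tau'|$ for all distinct $\tau,\tau'\in T_k$. A small positive multiple of $\prod_{\tau\ne\tau'}(\tau-\tau')^2$ has these properties. Put
$$w_k=\frac{w_{k-1}\psi_{k-1}^2\Delta_k^2}{8|T_k|}.$$
For $j>k$ the ratio $w_j/w_k$ is a polynomial, and on $I$ we have
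\begin{equation}\label{eq:w}
0\le w_k\le8^{-k},\qquad w_k\le\frac{\Delta_k^2}{8|T_k|},\qquad0\le\frac{w_j}{w_k}\le8^{k-j}\psi_k^2.
\end{equation}
Let $\F_0=\{h_k:k\ge1\}$, where
$$h_k(x,t)=\Big(w_k(x)\sum_{\tau\in T_k}\frac1{t-\tau(x)}\Big)^{-1}.$$
All $\tau\in T_k$ satisfy $|\tau|<1$ on $I$. So each $1/h_k$ is regular on $(0,1)^{n-1}\times(1,\infty)$, and this open set lies in $\dom(\F_0)$.

By (\ref{eq:w}), the formulas
$$\xi=\sum_{j\ge1}w_j(x)y_j,\qquad\rho_k=y_k+\sum_{j>k}\frac{w_j}{w_k}(x)\,y_j$$
define continuous functions on $\Pi$, and $|\rho_k-y_k|\le\psi_k(x)^2/7$. Hence $|\rho_k|\le2$, and $\rho_k$ has the sign of $y_k$ whenever $y_k\ne0$.

Fix $k$ and consider the open subset of $\Pi$ where $\Delta_k(x)>0$. On this set the numbers $\tau(x)$, $\tau\in T_k$, are pairwise distinct. So there is a unique $\tau_0\in T_k$ with $\tau_0(x)=\sum_{j<k}w_j(x)y_j$, and $\tau_0$ is a locally constant function of $(x,y)$. We have $\xi-\tau_0(x)=w_k(x)\rho_k$ and
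$$|w_k\rho_k|\le\frac{\Delta_k^2}{4|T_k|}\le\frac{\Delta_k}2.$$
Therefore $|\xi-\tau(x)|\ge\Delta_k(x)/2$ for all $\tau\in T_k\setminus\{\tau_0\}$. It follows that the function
$$\theta_k=w_k(x)\rho_k\sum_{\tau\ne\tau_0}\frac1{\xi-\tau(x)}$$
is continuous on this open set and satisfies $|\theta_k|\le\Delta_k(x)/2\le1/2$. Extended by zero, it is continuous on all of $\Pi$. Thus
$$\eta_k=\frac{\rho_k}{1+\theta_k}$$
is a continuous function on $\Pi$ that has the sign of $y_k$ whenever $y_k\ne0$.

Two distinct points of $\Pi$ with the same $x$ have opposite non-zero coordinates $y_k$ for some $k$. Hence the map
$$E=(x,\xi,(\eta_k)_{k\ge1}):\Pi\to\bar\IR^n\times\bar\IR^\IN$$
is an embedding. It remains to show that its image lies in $\GGamma(\F_0)$.

Let $(x,y)\in\Pi$ and $w_k(x)\ne0$. Then $\Delta_k(x)>0$. With the corresponding $\tau_0$, the identity of rational functions
$$h_k=\frac{t-\tau_0}{w_k\Big(1+(t-\tau_0)\sum_{\tau\ne\tau_0}\frac1{t-\tau}\Big)}$$
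shows that $h_k$ is regular at the point $(x,\xi)$ and takes the value $\eta_k$ there. So $E$ maps the set
$$\Pi'=\{(x,y)\in\Pi:w_k(x)\ne0\mbox{ for all }k\}$$
into $\Gamma(\F_0)$. Each point of $\Pi$ lies on the graph of a continuous map $x\mapsto(s_k\psi_k^+(x))_{k\ge1}$ with fixed signs $s_k=\pm1$, and this graph is contained in $\Pi$. By the Baire Theorem, the points at which no $w_k$ vanishes are dense in $I$. Hence $\Pi'$ is dense in $\Pi$, and $E(\Pi)\subset\GGamma(\F_0)$.
\end{proof}

\section{Proof of Theorem~\ref{main3}}\label{s:t3}

The implication $(2)\Rightarrow(1)$ is trivial.

\smallskip
$(1)\Rightarrow(3)$ Let $X=\GGamma(\F)$. If $m(B)=0$ for some ball $B$, then $d\equiv n$ by Corollary~\ref{c:top}(1). Assume that all $m(B)$ are positive, and put $S=S(\F)$. Corollary~\ref{c:top}(2,3) gives the first and the third line of the formula for $d$. It also shows that $\dim_GX\le n-1$ if $G$ is $p$-divisible for all $p\in S$.

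Define a function $\alpha$ on the Bockstein groups as follows. Put $\alpha(H)=\dim_\IQ X$ if $H$ is attached to a prime in $S$, and $\alpha(H)=\dim_HX$ for all other $H$. The groups of the second kind are $p$-divisible for all $p\in S$, so $1\le\alpha\le n-1$. The Bockstein inequalities hold for $p\notin S$ by Theorem~\ref{Bock}. For $p\in S$ they hold because the four values involved are equal. By Theorem~\ref{real}, there is a compactum $Z$ with $1\le\dim Z\le n-1$ and $\dim_HZ=\alpha(H)$ for all Bockstein groups $H$. If $G$ is uniquely $p$-divisible for all $p\in S$, then $\dim_HZ=\dim_HX$ for all $H\in\sigma(G)$. Hence $\dim_GZ=\dim_GX$ by Theorem~\ref{Bock}.

\smallskip
$(3)\Rightarrow(2)$ The constant function $n$ is realized by the torus $\GGamma(\emptyset)$. Let $S$ and $Z$ be as in (3). By Lemmas~\ref{l:univ} and \ref{l:emb}, we may assume that $Z\subset\GGamma(\F_0)$, where $\F_0$ is countable and $\dom(\F_0)$ contains a ball. Apply Theorem~\ref{constr} with
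$$m_k=2\prod_{p\in S,\ p\le k}p,$$
and let $X=\GGamma(\F)\supset Z$ be the resulting graphoid.

Let $R=\IZ[\frac1p:p\in S]$. The $R$-modules are exactly the groups that are uniquely $p$-divisible for all $p\in S$. Take compact sets $A\subset C\subset X\setminus Z$. By Theorem~\ref{constr}(2), every element of the cokernel of $H^1(C)\to H^1(A)$ is annihilated by some $m_k$, which is invertible in $R$. Tensoring with $R$, we see that $H^1(C;R)\to H^1(A;R)$ is surjective. Thus $\dim_RC\le1$, that is, $H^j_c(U)\otimes R=0$ for all $j\ge2$ and all open $U\subset C$. By the universal coefficient formula, $\dim_GC\le1$ for every $R$-module $G$. Since $\dim_GZ\ge1$, Lemma~\ref{l:sum}, applied to Eilenberg--MacLane complexes, yields
$$\dim_GX=\dim_GZ\le n-1\quad\mbox{for every non-trivial $R$-module $G$}.$$
This is the second line of the formula for $d$.

Taking $G=\IQ$, we deduce from Corollary~\ref{c:top}(1) that all $m(B)$ are positive. By Corollary~\ref{c:top}(2), $S(\F)$ is then the set of primes $p$ with $\dim_{\IZ_p}X=n$. This equality fails for $p\notin S$, as $\IZ_p$ is an $R$-module. It holds for $p\in S$ by Theorem~\ref{constr}(3). Hence $S(\F)=S$, and the two remaining lines of the formula follow from Corollary~\ref{c:top}(2,3). \qed

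\section{Proof of Theorem~\ref{main4}}\label{s:t4}

The implication $(2)\Rightarrow(1)$ is trivial.

\smallskip
$(1)\Rightarrow(3)$ Let $X=\GGamma(\F)$. The complex $L$ is connected, for otherwise its retract $S^0$ would be an absolute extensor for $X$, and $X$ would be zero-dimensional. Let $1\le i<n$ and suppose that $G=H_i(L)$ is non-trivial. By Theorem~\ref{Dran}, $\dim_GX\le i$. So $G=2G$ by Theorem~\ref{main1}. If $i\le n-2$, then in addition $G$ has no elements of order $2$, by Corollary~\ref{c:top}(3). Now (3) follows from the universal coefficient formula for homology.

\smallskip
$(3)\Rightarrow(2)$ Let $\F=\IR(x_1,\dots,x_n)$ and $X=\GGamma(\F)$. By Theorem~\ref{square}, it suffices to check that $X$ has the squaring property. Given a map $g:A\to\IT$ on a non-empty closed set $A\subset X$, choose $\varphi\in\A(\F)$ with $|\varphi-g|<1$ on $A$. The functions $f_1,f_2$ defined by (\ref{eq:fg}) for $m=2$ belong to $\F$. By (\ref{eq:omega}), they give a map $\omega:X\to\IT$ equal to $(\varphi/|\varphi|)^2$ on $A$. So $g^2$ is homotopic to $\omega|A$ and extends over $X$.

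\smallskip
For the last assertion, embed $Z$ into $\GGamma(\F_0)$ by Lemmas~\ref{l:univ} and \ref{l:emb}, and apply Theorem~\ref{constr} with $m_k=2$ for all $k$. Let $X\supset Z$ be the resulting graphoid. If $\edim(X)\le L$, then $\edim(Z)\le L$, and (3) holds by the implication $(1)\Rightarrow(3)$. Conversely, every compact set $C\subset X\setminus Z$ has the squaring property and dimension at most $n$. So (3) implies $\edim(C)\le L$ by Theorem~\ref{square}. If also $\edim(Z)\le L$, then $\edim(X)\le L$ by Lemma~\ref{l:sum}. \qed

\section{Some Open Problems}

For a simply connected complex $L$ and a finite-dimensional compactum, the converse of Theorem~\ref{Dran} holds \cite{Dra91}. So Theorem~\ref{main3} describes all possible classes of simply connected absolute extensors of graphoids of countable families. For arbitrary complexes, Theorem~\ref{main4} identifies the largest possible class and realizes many others, but we do not have a complete list.

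\begin{problem}
Which classes of CW-complexes are the classes of all absolute extensors of graphoids in $n$ variables?
\end{problem}

Theorem~\ref{main3} says which dimension functions occur, but it does not compute them for a given family. A natural test case is the following.

\begin{problem}
Let $n\ge3$ and let $\F$ consist of all quotients of two non-zero affine functions of $n$ variables. What is $\dim_\IQ\GGamma(\F)$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BKKMP} T.~Banakh, Ya.~Kholyavka, K.~Kuhlmann, M.~Machura, O.~Potyatynyk, {\em The dimension of the space of $\IR$-places of certain rational function fields}, arXiv:1110.5076.

\bibitem{BP} T.~Banakh, O.~Potyatynyk, {\em Dimension of graphoids of rational vector-functions}, arXiv:1108.2209.

\bibitem{BC} A.J.~Berrick, C.~Casacuberta, {\em A universal space for plus-constructions}, Topology {\bf 38} (1999), 467--477.

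\bibitem{BCR} J.~Bochnak, M.~Coste, M.-F.~Roy, {\em Real Algebraic Geometry}, Springer, Berlin, 1998.

\bibitem{BH} A.~Borel, A.~Haefliger, {\em La classe d'homologie fondamentale d'un espace analytique}, Bull. Soc. Math. France {\bf 89} (1961), 461--513.

\bibitem{Bre} G.E.~Bredon, {\em Sheaf Theory}, 2nd ed., Springer, New York, 1997.

\bibitem{Dra88} A.N.~Dranishnikov, {\em Homological dimension theory}, Russian Math. Surveys {\bf 43}:4 (1988), 11--63.

\bibitem{Dra91} A.N.~Dranishnikov, {\em Extension of mappings into CW-complexes}, Mat. Sb. {\bf 182} (1991), 1300--1310.

\bibitem{Dra} A.N.~Dranishnikov, {\em Cohomological dimension theory of compact metric spaces}, Topology Atlas Invited Contributions {\bf 6}:3 (2001); arXiv:math/0501523.

\bibitem{DR} A.N.~Dranishnikov, D.~Repov\v s, {\em Cohomological dimension with respect to perfect groups}, Topology Appl. {\bf 74} (1996), 123--140.

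\bibitem{Dy} J.~Dydak, {\em Extension theory of infinite symmetric products}, arXiv:math/0404332.

\bibitem{Hir} H.~Hironaka, {\em Resolution of singularities of an algebraic variety over a field of characteristic zero, I, II}, Ann. of Math. {\bf 79} (1964), 109--326.

\bibitem{Kur} K.~Kuratowski, {\em Topology}, Vol.~II, Academic Press, New York, 1968.

\bibitem{Kuz} V.I.~Kuzminov, {\em Homological dimension theory}, Russian Math. Surveys {\bf 23}:5 (1968), 1--45.

\bibitem{Pas} B.A.~Pasynkov, {\em Partial topological products}, Trudy Moskov. Mat. Obshch. {\bf 13} (1965), 136--245.

\end{thebibliography}
\end{document}
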